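\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inte}{\operatorname{int}}

\title{Renormalization of two-dimensional tent maps:\\
An elementary route to many strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pumari\~no, Rodr\'{\i}guez and Vigil proved that, for every $n$, the family of
two-dimensional tent maps contains $n$ times renormalizable maps and has an
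interval of parameters with at least $2^n$ strange attractors. We give a short
proof that uses only reflections, discs and Baire's theorem. It yields both
properties at once, for every parameter slightly beyond the onset of expansion.

2020 AMS Classification: Primary: 37C70, 37D45; Secondary: 37E20.
Key words and phrases: Two-dimensional tent map, fold, renormalization,
strange attractor.
\end{abstract}

\section{Introduction}

The strange attractors of H\'enon-like maps \cite{BC,MV} expand in one direction
only. Attractors expanding in two directions are expected near certain homoclinic
tangencies in dimension three \cite{Ta}, and two-dimensional tent maps were
proposed in \cite{PRTV14} as a model for them. We use the following notion of
attractor, taken from \cite{PRV18}.

\begin{definition}\label{defatt}
A compact, invariant, transitive set $\A$ of a map $f$ is an \textbf{attractor}
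if the set of points whose orbits tend to $\A$ has nonempty interior. It is
\textbf{strange} if, for some $c>0$, some point $z\in\A$ with orbit dense in $\A$
satisfies $\|Df^n(z)\|\ge e^{cn}$ for all $n\ge0$.
\end{definition}

Given a closed half-plane $E$, the \textbf{fold} $[E]$ is the map of the plane
that fixes the points of $E$ and reflects all other points in $\partial E$. We
name half-planes by their inequalities and write composition as juxtaposition.
Put
\[
\T=\{0\le y\le x,\ x+y\le 2\},\qquad \T_0=\{0\le y\le x\le 1\}.
\]
The two-dimensional tent maps are
\[
\Lambda_t=A_t\,[x\le1],\qquad A_t(x,y)=t(x+y,\,x-y),\qquad 1/\sqrt2<t\le1 .
\]
Their renormalizations belong to the family
\[
\Psi_{a,b}=a\,[x+y\le b]\,[x\le 1],\qquad
(a,b)\in\PP=\{a>1,\ b\ge1,\ ab\le2\}.
\]
Observe that $[x\le1]$ maps $\T$ onto $\T_0$, and that
\begin{equation}\label{good}
[x+y\le b](\T_0)=\T_0\cap\{x+y\le b\}\qquad\text{if } b\ge1 ,
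\end{equation}
since the reflection involved is $(x,y)\mapsto(b-y,b-x)$. It follows that both
families map $\T$ into itself. On $\T$ they are \emph{Expanding Baker Maps}
(\emph{EBMs}): the domain is folded finitely many times onto the part containing
a base point, here the origin, and is then mapped back into the original domain
by an area-expanding affine map fixing that point.

\begin{definition}\label{defren}
Let $f(\T)\subset\T$. A compact convex set $\D\subsetneq\T$ with nonempty interior
is a \textbf{restrictive domain} of period $k\ge2$ if $f^k(\D)\subset\D$ and
$f^j(\D)\cap\inte\D=\emptyset$ for $0<j<k$. An EBM $f$ is \textbf{$n$ times
renormalizable} if, for some such $\D$, the map $f^k|_{\D}$ is affinely conjugate
to an $n-1$ times renormalizable EBM on $\T$. For $n=0$ there is no condition.
\end{definition}

In \cite{PRV18} the disjointness condition is printed with $\D$ in place of
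$\inte\D$. The domains used there, which are also ours, have a fixed point as a
vertex, so contact along the boundary has to be allowed.

For $(a,b)\in\PP$ set
\[
\gamma=\frac{ab+b-2}{1+a-ab},\qquad
H_\Delta(a,b)=\Big(a^4,\frac{\gamma}{a^2}\Big),\qquad
H_\Pi(a,b)=\Big(a^4,\frac{\gamma}{a}\Big).
\]
As in \cite{PRV18}, let
\[
\PP_3=\{(a,b)\in\PP:\ a^2\le\gamma\le 2a^{-3}\}.
\]
The two inequalities show that $H_\Delta$ and $H_\Pi$ map $\PP_3$ into $\PP$.
We prove the two main theorems of \cite{PRV18}.

\begin{main}\label{thA}
If $(a,b)\in\PP_3$, then $\Psi_{a,b}$ has two restrictive domains $\Delta$ and
$\Pi$ of period $4$, no iterate of $\Delta$ meets $\inte\Pi$, and:
\begin{itemize}
\item[i)] $\Psi_{a,b}^4|_\Delta$ is affinely conjugate to $\Psi_{H_\Delta(a,b)}$
acting on $\Psi_{H_\Delta(a,b)}(\T)$;
\item[ii)] $\Psi_{a,b}^4|_\Pi$ is affinely conjugate to $\Psi_{H_\Pi(a,b)}$
acting on $\T$.
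\end{itemize}
\end{main}

Our $\Delta$ is the polygon called $\widetilde\Delta_{a,b}$ in
\cite[Section 3]{PRV18}.

\begin{main}\label{thB}
There are $\varepsilon>0$ and $L>1$ such that, for every $n\ge1$ and every $t$
between $1/\sqrt2$ and $t_n=1/\sqrt2+\varepsilon L^{-n}$:
\begin{itemize}
\item[i)] $\Lambda_t$ is an $n$ times renormalizable EBM;
\item[ii)] $\Lambda_t$ has at least $2^n$ different strange attractors, each with
nonempty interior and two positive Lyapunov exponents.
\end{itemize}
Both statements also hold for $\Psi_{a,b}$ when $a>1$ and
$|(a,b)-(1,\sqrt2)|<\varepsilon L^{-n}$.
\end{main}

In \cite{PRV18}, statement ii) is obtained on some interval $I_n$, and whether
$I_n$ can be placed inside $(1/\sqrt2,t_n)$ is left open. Theorem \ref{thA} is
proved there by following polygons through four iterates. For Theorem \ref{thB},
the authors find parameters at which $\Psi_{a,b}^2$ is a product of interval tent
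maps, apply ergodic theory to that product, and reach those parameters by means of
Sternberg's linearization of $H_\Delta$.

The closest later work we know is \cite{PRV19}, which we quote from memory. Using
absolutely continuous invariant measures, it shows that every compact invariant
set with nonempty interior contains a strange attractor, and it finds open sets of
parameters with $2^n$ attractors. The plan of doubling the number of attractors at
each renormalization belongs to \cite{PRV17,PRV19}, and we claim no priority for
the sharper form of ii). Other rotation angles are studied in \cite{MPRV}, and
perturbed products of skew tent maps in \cite{Si}.

What we contribute is a short proof of each of the two ingredients of that plan.
For the renormalization, we move all the linear factors of $\Psi_{a,b}^4$ to the
left. Eight folds remain, and six of them do nothing. The same eight folds serve
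for $\Lambda_t^8$. For the attractors, a count of the lines that can cross a small
disc replaces the invariant measures. This second step has several antecedents.
Growing discs were used for $t$ near $1$ in \cite{PRTV15}. That the singular lines
have only four directions was used in \cite{APV}. Weighing the expansion of a high
iterate against the local number of cuts is standard for piecewise expanding maps
\cite{Bu,Sa,Ts}. The passage from discs of uniform size to finitely many
attractors is the idea of a theorem of Pinheiro \cite{Pi}; see also \cite{MOS}. No
result from these papers is needed below.

Section \ref{secatt} constructs the attractors. Theorem \ref{thA} is proved in
Section \ref{secren}, and Theorem \ref{thB} in Section \ref{secB}.

\section{Invariant sets and strange attractors}\label{secatt}

Call a line \emph{admissible} if its slope is $0$, $\pm1$ or $\infty$.

\begin{definition}
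A continuous map $f$ of the plane is \textbf{octagonal of ratio $\rho$} if there
is a finite union $\Sigma(f)$ of admissible lines such that, on each component of
its complement, $f$ is a similarity of ratio $\rho$ preserving the class of
admissible lines.
\end{definition}

If $f$ and $g$ are octagonal, so is $gf$, and the ratios multiply: add to
$\Sigma(f)$ the preimages of $\Sigma(g)$ under the finitely many similarities that
make up $f$. In particular $\Lambda_t$ and $\Psi_{a,b}$ are octagonal, of ratios
$\sqrt2\,t$ and $a$. An octagonal map is open off $\Sigma(f)$, so it sends sets
with nonempty interior to sets with nonempty interior.

In this section $f$ is octagonal of ratio $\rho>1$ and $f(\T)\subset\T$. A
\textbf{body} of $f$ is a compact set $K\subset\T$ with nonempty interior such
that $f(K)\subset K$. It is \textbf{minimal} if it contains no other body. All
discs are open.

\begin{lemma}\label{lemdisc}
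There is $\delta>0$ such that every body contains a disc of radius $\delta$.
\end{lemma}

\begin{proof}
Fix $m$ with $\rho^m\ge32$, and take $\delta$ so small that distinct parallel
lines of $\Sigma(f^m)$ are more than $2\delta$ apart. Suppose that a body $K$
contains a disc of radius $r\le\delta$. This disc meets at most four lines of
$\Sigma(f^m)$, one in each direction. Any disc contains a disc of half its radius
that avoids a given line. Hence $K$ contains a disc of radius $r/16$ that avoids
$\Sigma(f^m)$. Its image under $f^m$ is a disc in $K$ of radius at least $2r$.
Repeat until the radius exceeds $\delta$.
\end{proof}

\begin{proposition}\label{proatt}
The number $N(f)$ of minimal bodies satisfies $1\le N(f)<\infty$. Every minimal
body $\A$ satisfies $f(\A)=\A=\overline{\inte\A}$ and is a strange attractor, with
both Lyapunov exponents equal to $\log\rho$ along a dense orbit.
\end{proposition}

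\begin{proof}
For a disc $B\subset\T$, the closure $K(B)$ of $\bigcup_{n\ge0}f^n(B)$ is the
smallest body containing $B$. Consider the discs $B_i\subset\T$ of radius
$\delta/2$ with centres in a fixed finite $\delta/2$-dense subset of $\T$. By
Lemma \ref{lemdisc}, every body contains some $B_i$, and so contains $K(B_i)$.
This applies in particular to $\T$. Thus the minimal bodies are the minimal
members of the finite nonempty family $\{K(B_i)\}$.

Let $\A$ be one of them. Since $f(\A)\subset\A$ is a body, $f(\A)=\A$. The set
$(\inte\A)\setminus\Sigma(f)$ is dense in $\inte\A$ and is mapped into $\inte\A$.
So $\overline{\inte\A}$ is a body too, and it equals $\A$.

Consequently, every nonempty relatively open $U\subset\A$ contains a disc $B$,
and $K(B)=\A$ by minimality. So some iterate of $U$ meets any given nonempty
relatively open $V\subset\A$. This is transitivity, and it says that the points of
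$\A$ whose orbit visits $V$ form an open dense subset of $\A$. Each
$\A\setminus\Sigma(f^n)$ is also open and dense in $\A$. Let $V$ run through a
countable base. Baire's theorem gives a point $z\in\A$ with dense orbit that lies
in no $\Sigma(f^n)$. Then $Df^n(z)$ is $\rho^n$ times an orthogonal matrix for
every $n$. Finally, the points whose orbits tend to $\A$ include the nonempty open
set $\inte\A$.
\end{proof}

\begin{remark}
Different minimal bodies have disjoint interiors, for otherwise their
intersection would be a smaller body. Moreover, every $K(B)$ contains a minimal
body. Hence the points that eventually enter the interior of one of these
attractors form an open dense subset of $\T$.
\end{remark}

\begin{lemma}\label{lemlift}
Let $\D$ be a restrictive domain of period $k$ for $f$, and let $K\subset\D$ be a
minimal body of $f^k$. Then $\widehat K=K\cup f(K)\cup\dots\cup f^{k-1}(K)$ is a
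minimal body of $f$, and $K$ is the closure of $\widehat K\cap\inte\D$. In
particular, $K\mapsto\widehat K$ is injective.
\end{lemma}

\begin{proof}
Clearly $\widehat K$ is a body of $f$. Let $K'\subset\widehat K$ be another. One
of the closed sets $K'\cap f^j(K)$, $0\le j<k$, has nonempty interior. Its image
under $f^{k-j}$ lies in $K'\cap K$, which is therefore a body of $f^k$. Hence
$K\subset K'$, and $K'=\widehat K$. Next,
$\widehat K\cap\inte\D=K\cap\inte\D$ contains $\inte K$, which is dense in $K$ by
Proposition \ref{proatt} applied to $f^k$.
\end{proof}

\section{Products of folds. Proof of Theorem \ref{thA}}\label{secren}

We identify $(x,y)$ with $z=x+iy$ and write $\tau(z)=\bar z$. Two rules follow at
once from the definition of a fold:
\begin{equation}\label{rules}
[E]\,S=S\,[S^{-1}E],\qquad [E]=\sigma\,[E^{*}].
\end{equation}
Here $S$ is any similarity, $\sigma$ is the reflection in $\partial E$, and
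$E^{*}$ is the other closed half-plane bounded by $\partial E$. Throughout this
section $(a,b)\in\PP_3$.

\subsection{Coordinates at the fixed point}

With $\sigma(x,y)=(2-x,y)$, the rules give
\begin{align*}
\Psi_{a,b}&=a\,[x+y\le b]\,\sigma\,[x\ge1]
=a\,\sigma\,[x-y\ge2-b]\,[x\ge1]\\
&=R\,[x-y\le2-b]\,[x\ge1],
\end{align*}
where $R(x,y)=a(b-y,\,b-2+x)$. The linear part of $R$ is multiplication by $ia$.
Put $\kappa=(1+a-ab)/(1+a^2)>0$. The unique fixed point of $R$ is $P=(1+h,q)$,
where
\begin{equation}\label{fixed}
h=(a-1)\kappa,\qquad q=a\gamma\kappa,\qquad
1-h-q=2\kappa,\qquad 1-b-h+q=\gamma h .
\end{equation}
Use the chart $\chi(z)=P-hz$. It pulls $\{x\ge1\}$ back to $\{x\le1\}$ and, by the
last identity, $\{x-y\le2-b\}$ back to $\{y-x\le\gamma\}$. Therefore
\begin{equation}\label{G}
G:=\chi^{-1}\Psi_{a,b}\,\chi=ia\,[y-x\le\gamma]\,[x\le1].
\end{equation}
Define
\[
\T'=\Psi_{H_\Delta(a,b)}(\T)=a^4\big(\T_0\cap\{x+y\le\gamma/a^2\}\big),\qquad
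\Delta=\chi\tau(\T'),\qquad \Pi=\chi(\T).
\]
Both $\Delta$ and $\Pi$ lie in the square
$\chi(\T\cup\tau\T)=\{|x-1|+|y-q|\le h\}$. This square lies in $\inte\T$, because
\eqref{fixed} and $\gamma>1$ give $q>h$ and $q+h<1$.

\subsection{The eight folds}

Let $E_1=\{x\le1\}$, $E_2=\{y-x\le\gamma\}$ and $E_{l+2}=(ia)^{-1}E_l$. Put
$F_l=[E_l]$ and $F_l'=\tau F_l\tau=[\tau E_l]$. By \eqref{G} and the first rule in
\eqref{rules},
\begin{equation}\label{powers}
G^j=(ia)^jF_{2j}\cdots F_2F_1,\qquad
\tau G^j\tau=(-ia)^jF'_{2j}\cdots F'_2F'_1 .
\end{equation}
The first eight half-planes are listed below. Only the boxed ones will matter.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
l & E_l & \tau E_l\\ \hline
1 & \boxed{x\le1} & \boxed{x\le1}\\
2 & y-x\le\gamma & -x-y\le\gamma\\
3 & -y\le1/a & y\le1/a\\
4 & \boxed{x+y\le\gamma/a} & x-y\le\gamma/a\\
5 & -x\le1/a^2 & -x\le1/a^2\\
6 & x-y\le\gamma/a^2 & \boxed{x+y\le\gamma/a^2}\\
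7 & y\le1/a^3 & -y\le1/a^3\\
8 & -x-y\le\gamma/a^3 & y-x\le\gamma/a^3
\end{array}
\]

\begin{lemma}\label{lemfolds}
For $1\le l\le8$, the products $F_l\cdots F_1$ and $F'_l\cdots F'_1$ map $\T$ and
$\T'$, respectively, into $\T_0$. Moreover,
\begin{align*}
F_8\cdots F_1&=[x+y\le\gamma/a]\,[x\le1] &&\text{on }\T,\\
F'_8\cdots F'_1&=[x+y\le\gamma/a^2]\,[x\le1] &&\text{on }\T'.
\end{align*}
\end{lemma}

\begin{proof}
In either column the first fold sends $\T$ to $\T_0$. The other boxed fold keeps
$\T_0$ inside itself, by \eqref{good} and $\gamma\ge a^2$. It remains to see that
each unboxed fold fixes the point of $\T_0$ that it receives. On $\T_0$ the
functions $-x$, $-y$, $y-x$ and $-x-y$ are nonpositive, which settles four folds in
each column. A fifth is settled by $x-y\le1\le\gamma/a^2\le\gamma/a$.

The sixth is the one that bounds $y$ from above, and here we use
$\gamma\le2a^{-3}$. The fold $F_7$ comes after $F_4$, so it receives a point with
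$y\le(x+y)/2\le\gamma/(2a)<1/a^3$. The fold $F'_3$ comes before $y$ has been
changed, and on $\T'$ we have $y\le(x+y)/2\le a^2\gamma/2\le1/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By \eqref{powers} and Lemma \ref{lemfolds},
\[
G^4=\Psi_{H_\Pi(a,b)}\ \text{ on }\T,\qquad
\tau G^4\tau=\Psi_{H_\Delta(a,b)}\ \text{ on }\T'.
\]
These maps send $\T$ and $\T'$, respectively, into themselves. So $\Pi$ and
$\Delta$ are invariant under $\Psi_{a,b}^4$, and $\chi$ and $\chi\tau$ are the
required conjugacies.

For $m\in\mathbb Z/8\mathbb Z$, let $S_m$ be the closed sector
$m\pi/4\le\arg z\le(m+1)\pi/4$. Since $\T\subset S_0$, the same formula and lemma
give
\[
G^j(\T)\subset S_{2j},\qquad G^j(\tau\T')\subset S_{2j-1}\qquad(0\le j\le3).
\]
These are eight different sectors, and none meets the interior of another. This
proves all the assertions about disjointness.
\end{proof}

\subsection{The first renormalization of $\Lambda_t$}

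The next statement is due to \cite{PRV17}. It also follows from the table.

\begin{lemma}\label{lemtent}
Suppose that $(a,b)=(2t^2,1/t)$ belongs to $\PP_3$. Then $\Pi$ is a restrictive
domain of period $8$ for $\Lambda_t$, and $\Lambda_t^8|_\Pi$ is affinely conjugate
to $\Psi_{H_\Pi(a,b)}$.
\end{lemma}

\begin{proof}
Since $A_t^2=2t^2\,\mathrm{Id}$, the first rule in \eqref{rules} gives
\[
\Lambda_t^2=A_t^2\,[x+y\le1/t]\,[x\le1]=\Psi_{a,b}.
\]
By Theorem \ref{thA}, only the disjointness condition needs proof. The second rule
gives $\Lambda_t=Q\,[x\ge1]$, where $Q(x,y)=t(2-x+y,\,2-x-y)$. The linear part of
$Q$ is multiplication by $\lambda=-t(1+i)$. Also $Q^2=R$, so $Q$ commutes with $R$
and fixes $P$. Hence $\chi^{-1}\Lambda_t\chi=\lambda F_1$.

For these parameters $\gamma=1/t$, so $\lambda^{-1}E_1=E_2$. Together with
$\lambda^2=ia$, this gives $\lambda^{-j}E_1=E_{j+1}$ for all $j\ge0$. Thus
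$\chi^{-1}\Lambda_t^j\chi=\lambda^jF_j\cdots F_1$. For $0<j<8$, Lemma
\ref{lemfolds} shows that this map sends $\T$ into $\lambda^jS_0=S_{-3j}$, a
sector different from $S_0$.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{secB}

We write $p=(a,b)$ and first show that
\begin{equation}\label{double}
N(\Psi_p)\ge N(\Psi_{H_\Delta(p)})+N(\Psi_{H_\Pi(p)})\qquad(p\in\PP_3).
\end{equation}
A minimal body of $\Psi_{H_\Delta(p)}$ equals its own image, so it lies in $\T'$.
By Theorem \ref{thA}, the minimal bodies of $\Psi_{H_\Delta(p)}$ and of
$\Psi_{H_\Pi(p)}$ therefore correspond to minimal bodies of $\Psi_p^4$ in $\Delta$
and in $\Pi$, respectively. Lemma \ref{lemlift} turns each of these two
collections injectively into minimal bodies of $\Psi_p$. Those coming from $\Pi$
meet $\inte\Pi$, and those coming from $\Delta$ do not. This proves
\eqref{double}.

At $p^*=(1,\sqrt2)$ the formula for $\gamma$ gives $\sqrt2$. So $H_\Delta$ and
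$H_\Pi$, which are smooth near $p^*$, both fix $p^*$. Also, the inequalities
$b>1$, $ab<2$ and $a^2<\gamma<2a^{-3}$ hold at $p^*$. Hence there are $r>0$ and a
Lipschitz constant $L>1$ such that the half-discs
\[
V_n=\{p:\ a>1,\ |p-p^*|<rL^{-n}\}\qquad(n\ge0)
\]
satisfy $V_0\subset\PP_3$ and
$H_\Delta(V_{n+1})\cup H_\Pi(V_{n+1})\subset V_n$.

We claim that, for $p\in V_n$, the map $\Psi_p$ is $n$ times renormalizable and
$N(\Psi_p)\ge2^n$. For $n=0$ this is Proposition \ref{proatt}. The step from $n$ to
$n+1$ follows from Theorem \ref{thA}\,ii) and \eqref{double}.

Finally, the smooth curve $p(t)=(2t^2,1/t)$ passes through $p^*$ at $t=1/\sqrt2$.
So there is $\varepsilon\in(0,r)$ such that, for every $n$, we have
$p(t)\in V_{n+1}$ whenever $1/\sqrt2<t<1/\sqrt2+\varepsilon L^{-n}$. For such $t$
the parameter $H_\Pi(p(t))$ lies in $V_n$. By Lemma \ref{lemtent}, $\Lambda_t$ is
then $n+1$ times, and hence $n$ times, renormalizable. By Lemmas \ref{lemtent} and
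\ref{lemlift},
\[
N(\Lambda_t)\ge N(\Psi_{H_\Pi(p(t))})\ge2^n .
\]
By Proposition \ref{proatt}, all the minimal bodies we have counted are strange
attractors with nonempty interior and two positive Lyapunov exponents. \qed

\end{document}
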